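\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\one{\mathbf{1}}
\newcommand{\n}[1]{\|#1\|_0}

\title{On the number of real roots of $fg+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large $t$, we construct polynomials $f,g\in\ZZ[x]$, each with at most $t$ monomials, such that $fg+1$ has at least $t^{1.01}$ distinct positive real roots. This gives a negative answer to the question, attributed to Chattopadhyay, of whether the number of real roots is $O(t)$. The same lower bound holds for roots in $\QQ_p$. We deduce both statements by showing that the partial theta series $\sum_{a<N}(-1)^a y^{a^2}x^a$ becomes the square of a sparse polynomial in $x$ once at most $N^{0.989}$ coefficients are altered. The proof combines the separation identity used in Frijio's disproof of the $\tau$-conjecture for Newton polygons with two error-correcting codes, which confine all the unwanted terms of the square to small sumsets.
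\end{abstract}

\maketitle

\section{Introduction}

Given a polynomial $f$, write $\n{f}$ for its number of monomials. Descartes' rule of signs shows that a non-zero $f\in\RR[x]$ has fewer than $\n{f}$ positive roots, whatever its degree. Hence, if $\n{f},\n{g}\le t$, then a non-zero product $fg$ has $O(t)$ distinct real roots, even though it may have $t^2$ monomials. This argument breaks down as soon as a constant is added. Let $Z(t)$ be the largest number of distinct real roots of a non-zero polynomial
\[ fg+1, \qquad \text{where } f,g\in\RR[x] \ \text{ and } \ \n{f},\n{g}\le t . \]
Taking $g=1$ for the lower bound and expanding the product for the upper bound, one has
\[ t\le Z(t)\le 2t^2+1 . \]
The question of whether $Z(t)=O(t)$ is attributed to Chattopadhyay. It has served as the basic test case in the study of real roots of sums of products of sparse polynomials, see \cite{Ko2011,KPT2015,KPTT2015}.

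This subject grew out of the real $\tau$-conjecture of Koiran \cite{Ko2011}, which predicted that a sum of $r$ products of $d$ polynomials with $t$ monomials each has at most $(rdt)^{O(1)}$ real roots. Koiran--Portier--Tavenas \cite{KPT2015} proved upper bounds for sums of products of powers by means of Wronskians. Briquel--B\"urgisser \cite{BB2020} showed that the expected number of real roots is linear in $t$ when the coefficients are independent Gaussians. Koiran--Portier--Tavenas--Thomass\'e \cite{KPTT2015} proposed an analogue for Newton polygons, and proved that the Newton polygon of $fg+1$ has $O(t^{4/3})$ edges when $f$ and $g$ are bivariate.

Very recently, Frijio \cite{Fr2026} gave a counterexample to the conjecture for Newton polygons, which also refutes the real $\tau$-conjecture. That construction obtains $N-1$ roots from a sum of $N^{o(1)}$ products, and so it does not address expressions with a bounded number of summands. To our knowledge, no superlinear lower bound for $Z(t)$ was known. Our main result provides one.

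\begin{theorem}\label{main}
For every sufficiently large $t$, there exist $f,g\in\ZZ[x]$ with $\n{f}\le t$ and $\n{g}\le t^{0.54}$ such that $fg+1$ is non-zero and has at least $t^{1.01}$ distinct positive real roots. In particular, $Z(t)\ge t^{1.01}$.
\end{theorem}

By Rolle's theorem, a product of two polynomials with at most $t$ monomials can therefore have superlinearly many real critical points, although it has only $O(t)$ real roots. The construction also works at the finite places.

\begin{corollary}\label{padic}
For every prime $p$ and every sufficiently large $t$, there exist $f,g\in\ZZ[x]$ with $\n{f},\n{g}\le t$ such that $fg+1$ is non-zero and has at least $t^{1.01}$ distinct roots in $\QQ_p$.
\end{corollary}

Both statements follow from an exact identity. Given $y\in\QQ\setminus\{0\}$, define
\[ \Theta_N(x)=\sum_{a=0}^{N-1}(-1)^a y^{a^2}x^a . \]
It is classical that $\Theta_N$ has $N-1$ distinct positive roots when $y>0$ is small, see Hutchinson \cite{Hu1923}.

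\begin{theorem}\label{square}
There is an absolute integer constant $N_0\ge 2$ such that the following holds for every sufficiently large power $N$ of $N_0$. For any $y\in\QQ\setminus\{0\}$, there exist $h,k\in\QQ[x]$ with
\[ \Theta_N=h^2-k,\qquad \n{h}\le N^{0.53},\qquad \n{k}\le N^{0.989}. \]
\end{theorem}

The bound on $h$ is close to the best possible, since $\n{k}\le N/2$ forces $\n{h}\gg N^{1/2}$. We have not optimised the exponents, and the value of $N_0$ given by the proof is enormous.

We now describe the argument. Identify the exponents with their binary expansions, and call a partition of the digit positions into two classes a \emph{cut}. Suppose that $\Theta_N=2\sum_i f_ig_i$, where the exponents of $f_i$ use only the digits on one side of a cut and those of $g_i$ use only the digits on the other side. If $h=\sum_i(f_i+g_i)$, then $h^2-\Theta_N$ is a sum of cross terms. When two pieces come from unrelated cuts, about a quarter of the digits occur in neither piece and about a quarter occur in both. Since $\{0,1\}+\{0,1\}$ has three elements rather than four, the product of these pieces is sparse. However, if $i\ne j$ have the same cut, then $f_ig_j$ is as large as $\Theta_N$ itself. We therefore need a decomposition with only \emph{one product for each cut}. The method of \cite{Fr2026} gives many products for each of a few cuts.

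We overcome this by dividing the digits into a long block and a short block. For each value $\alpha$ of the short block, we decompose the corresponding part of $\Theta_N$ along its own cuts of the long block. This separates the products with different $\alpha$. Once $\alpha$ is fixed, the short block contributes only a monomial, which factors along any cut at no cost. We use this freedom to separate the products with the same $\alpha$. The scheme succeeds because the number of products for each $\alpha$ can be made smaller than any prescribed exponential, for an almost arbitrary choice of cuts. This last fact is Proposition \ref{cuts}. It adapts the argument of \cite{Fr2026}, with an additional routing step that allows the cuts to be prescribed.

Our construction uses the freedom to choose the coefficients of a univariate polynomial, and it does not settle the bivariate question about the Newton polygon of $fg+1$ from \cite{KPTT2015}. It also leaves the true order of $Z(t)$ open.

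\begin{question}
Is there a constant $c>0$ such that $Z(t)\ll t^{2-c}$?
\end{question}

The paper is organised as follows. In \S2 we record the separation identity and its consequence for tensor networks. These are taken from \cite{Fr2026}, and we include proofs. In \S3 we prove Proposition \ref{cuts}. The main new argument is in \S4, where we prove Theorem \ref{square}. We deduce Theorem \ref{main} and Corollary \ref{padic} in \S5.

\medskip
\noindent\textbf{Notation.} We write $X\ll Y$ or $X=O(Y)$ when $|X|\le CY$ for a constant $C$, with subscripts recording the dependence of $C$. We write $[\zeta^j]H$ for the coefficient of $\zeta^j$ in a formal series $H$, and $C\triangle C'$ for the symmetric difference of two sets.

\section{Preliminaries}

We use Hoeffding's inequality \cite{Ho1963} in the following form. If $X$ is binomial with $n$ trials and $u>0$, then each of the events $X\ge \mathbb{E}X+u$ and $X\le\mathbb{E}X-u$ has probability at most $\exp(-2u^2/n)$.

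For an integer $e\ge0$, let $\cP(e)$ be the set of partitions of $e$, so that $\cP(0)$ consists of the empty partition. For all integers $e,\lambda\ge 0$, we have
\begin{equation}\label{part}
|\cP(e)|\le \exp(3\sqrt e) \qquad\text{and}\qquad |\cP((\lambda+1)^2)|\ge 2^{\lambda}.
\end{equation}
The first estimate follows from the classical bound $|\cP(e)|\le\exp(\pi\sqrt{2e/3})$. For the second, take any subset of $\{2,\dots,\lambda+1\}$ and complete it with parts equal to $1$.

The next lemma is \cite[Lemma 3.1]{Fr2026}, and we follow the proof given there. That paper points to \cite{Cl2026,Ge2026,OA2026} for related decompositions and methods.

\begin{lemma}\label{sep}
Let $e_0,e_1\ge0$ be integers and let $L=e_0+e_1$. There are rational-valued functions $F_0,\dots,F_{2L}$ of $a,c\in\cP(e_0)$ and $b,d\in\cP(e_1)$ such that
\[ \one_{a=c}\one_{b=d}=\sum_{j=0}^{2L}F_j(a,b,c,d), \]
and such that each $F_j$ has both of the following properties, with $U,U'$ rational-valued.
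\begin{enumerate}
\item[(i)] It is a sum of at most $(2L+1)^2$ functions of the form
\[ \sum_{\sigma\in\cP(e)}U(\sigma,a,b)\,U'(\sigma,c,d) \qquad\text{with } e\le j. \]
\item[(ii)] It is a sum of at most $(2L+1)^2$ functions of the form
\[ \sum_{\sigma\in\cP(e)}U(\sigma,a,d)\,U'(\sigma,c,b) \qquad\text{with } e\le 2L-j. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $\ell,q\ge1$, put
\[ B_{\ell q}(\zeta)=\ell(1-\zeta)\,[X^{q-1}]\,(1-X)^{\ell-1}(1-\zeta X)^{-\ell-1}. \]
This is a polynomial of degree at most $q$ which vanishes at $\zeta=1$. Using
\[ (1-\zeta X)(1-\zeta Y)-\zeta(1-X)(1-Y)=(1-\zeta)(1-\zeta XY) \]
and $\sum_{\ell\ge1}\ell u^{\ell-1}=(1-u)^{-2}$, we obtain
\[ (1-\zeta)^2\sum_{\ell\ge1}\frac{\ell\zeta^\ell((1-X)(1-Y))^{\ell-1}}{((1-\zeta X)(1-\zeta Y))^{\ell+1}}=\frac{\zeta}{(1-\zeta XY)^2}. \]
Comparing the coefficients of $X^{p-1}Y^{q-1}$ gives, in $\QQ[[\zeta]]$,
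\begin{equation}\label{orth}
\sum_{\ell\ge1}\frac{\zeta^\ell}{\ell}B_{\ell p}(\zeta)B_{\ell q}(\zeta)=p\,\zeta^p\,\one_{p=q}.
\end{equation}

Regard all the parts of $a,b,c,d$ as distinct objects. Give a pair of parts of sizes $p$ and $q$ the weight
\[
\begin{cases}
0 & \text{if they belong to the same one of } a,b,c,d,\\
p\,\zeta^p\,\one_{p=q} & \text{if they belong to } a,c \text{ or to } b,d,\\
\zeta^pB_{pq}(\zeta) & \text{if they belong to } a,d \text{ or to } c,b,\\
\zeta^qB_{pq}(1/\zeta) & \text{if they belong to } a,b \text{ or to } c,d.
\end{cases}
\]
In the last two cases, $p$ is the size of the part from $a$ or $c$. Let $H_{abcd}(\zeta)$ be the sum, over all perfect matchings of the parts, of the product of the weights of the pairs. Each weight $W(\zeta)$ is a polynomial of degree at most $p+q$, and exchanging the roles of $b$ and $d$ replaces it by $\zeta^{p+q}W(1/\zeta)$. As the parts have total size $2L$, we see that
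\begin{equation}\label{flip}
\deg H_{abcd}\le 2L \qquad\text{and}\qquad H_{adcb}(\zeta)=\zeta^{2L}H_{abcd}(1/\zeta).
\end{equation}
Let $m_\ell(a)$ be the number of parts of $a$ of size $\ell$, and put $\mu(a)=\prod_\ell \ell^{m_\ell(a)}m_\ell(a)!$. At $\zeta=1$ only weights of the second kind survive, so $H_{abcd}(1)=\mu(a)\mu(b)\one_{a=c}\one_{b=d}$. Thus the functions
\[ F_j(a,b,c,d)=\frac{[\zeta^j]H_{abcd}(\zeta)}{\mu(a)\mu(b)} \]
have the required sum.

For a part $\xi$ of size $p$, define $\chi_\ell(\xi)=\ell\,\one_{\ell=p}$ if $\xi$ belongs to $a$ or $c$, and $\chi_\ell(\xi)=B_{\ell p}(\zeta)$ otherwise. A pair with $\xi$ from $a$ or $b$ and $\xi'$ from $c$ or $d$ has weight
\[ \sum_{\ell\ge1}\frac{\zeta^\ell}{\ell}\chi_\ell(\xi)\chi_\ell(\xi'). \]
This is \eqref{orth} for parts of $b$ and $d$, and it is immediate in the other cases. Expand every such crossing pair in this way, and let $\sigma$ be the partition formed by the indices $\ell$ that are chosen.

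Let $C_\sigma(a,b;\zeta)$ be the following polynomial in $\zeta$. We sum over all partial matchings of the parts of $a$ and $b$, and over all assignments of indices to the unmatched parts whose multiset of values is $\sigma$. The summand is the product of the weights of the matched pairs and of the factors $\chi_\ell(\xi)$, where $\xi$ is unmatched and $\ell$ is its index. Define $C_\sigma(c,d;\zeta)$ in the same way. The unmatched parts on the two sides can be joined, respecting indices, in $\prod_\ell m_\ell(\sigma)!$ ways. Hence
\[ H_{abcd}(\zeta)=\sum_{e\ge0}\zeta^e\sum_{\sigma\in\cP(e)}\Big(\prod_\ell\frac{m_\ell(\sigma)!}{\ell^{m_\ell(\sigma)}}\Big)C_\sigma(a,b;\zeta)\,C_\sigma(c,d;\zeta). \]
The coefficient of $\zeta^j$ is a sum over the pairs $(e,i)$ with $e+i\le j$, where we take the coefficient of $\zeta^i$ in $C_\sigma(a,b;\zeta)$ and that of $\zeta^{j-e-i}$ in $C_\sigma(c,d;\zeta)$. This proves (i). By \eqref{flip}, we have $[\zeta^j]H_{abcd}=[\zeta^{2L-j}]H_{adcb}$, and the same expansion applied to $H_{adcb}$ proves (ii). In both cases the factors $1/\mu(a)$ and $1/\mu(b)$ are absorbed into $U$ or $U'$.
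\end{proof}

We next fix our terminology for tensor networks. Let $z_0,\dots,z_{m-1}$ be variables, let $V$ be a finite set, and let $\pi:\{0,\dots,m-1\}\to V$ be a map, called the \emph{owner map}. A \emph{network} on $V$ of \emph{multiplicity} $\nu$ consists of the following data.
\begin{itemize}
\item There are $\nu$ directed edges from $v$ to $v'$ for every $(v,v')\in V^2$, including when $v=v'$. Each edge has two ends, its tail and its head, which are distinct even for a loop.
\item Each edge has an integer \emph{weight} $e\ge0$, and each of its ends takes a \emph{label} in $\cP(e)$.
\item Each vertex $v$ has a \emph{table} $A_v$. This is a function of the labels of the ends at $v$, whose values are multilinear polynomials over $\QQ$ in the variables $z_i$ with $\pi(i)=v$.
\end{itemize}
A labelling is \emph{consistent} if the two ends of every edge have the same label. The \emph{value} of the network is the sum of $\prod_{v\in V}A_v$ over all consistent labellings. The following is \cite[Lemma 4.1]{Fr2026}, in a form which keeps track of the owner map.

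\begin{lemma}\label{reduce}
Consider a network on $W\times W$ with owner map $(\pi_1,\pi_2)$, even multiplicity $\nu$, $M$ edges and total weight at most $E$. Its value is a sum of at most $(2E+1)^{3M/2}$ values of networks on $W$. Each of these has multiplicity $\nu|W|^2/2$, has $M/2$ edges of total weight at most $E$, and has owner map $\pi_1$ or $\pi_2$.
\end{lemma}

\begin{proof}
Number each family of parallel edges from $1$ to $\nu$. For $1\le l\le\nu/2$ and $i,j,i',j'\in W$, pair the edge numbered $2l-1$ from $(i,j)$ to $(i',j')$ with the edge numbered $2l$ from $(i,j')$ to $(i',j)$. This divides the edges into $M/2$ pairs. In a given pair, let $a,c$ be the tail and head labels of the first edge, and let $b,d$ be those of the second. Then $a,b$ lie in row $i$ and $c,d$ lie in row $i'$, while $a,d$ lie in column $j$ and $c,b$ lie in column $j'$.

Write the value as a sum over all labellings, with a factor $\one_{a=c}\one_{b=d}$ for each pair $\rho$. Expand these factors by Lemma \ref{sep}, and fix one term $F_{j_\rho}$ for every $\rho$. If $L_\rho$ is the total weight of the pair $\rho$, then $\sum_\rho L_\rho\le E$. Hence
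\[ \sum_\rho j_\rho\le E \qquad\text{or}\qquad \sum_\rho(2L_\rho-j_\rho)\le E. \]

In the first case, expand each $F_{j_\rho}$ by Lemma \ref{sep}(i) and fix one summand, say $\sum_{\sigma\in\cP(e_\rho)}U_\rho(\sigma,a,b)U'_\rho(\sigma,c,d)$. Form a network whose vertices are the rows, in which $\rho$ is an edge of weight $e_\rho$ from row $i$ to row $i'$. Attach $U_\rho$ to its tail and $U'_\rho$ to its head. The new table of a row is the product of the old tables in that row and of the attached factors, summed over all old labels in that row. It is multilinear in the variables owned by that row, since distinct vertices own disjoint sets of variables. Each old label now occurs in only one row, so the distributive law shows that the value of this network is the term that we fixed. Its owner map is $\pi_1$, its total weight is $\sum_\rho e_\rho\le E$, and it has $\nu|W|^2/2$ edges for each ordered pair of rows.

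In the second case, use Lemma \ref{sep}(ii) and columns in the same way, obtaining the owner map $\pi_2$. Altogether we made at most $(2E+1)^3$ choices for each of the $M/2$ pairs.
\end{proof}

We finish this section by stating the decomposition that we need. Let $J\ge2$ be a power of $2$, let $G=2^J$, and identify $V=\{0,1\}^J$ with $\{0,\dots,G-1\}$. For an integer $w\ge1$, put $m=G^2w$ and
\[ I_p=\{\,w(p+Gq)+l : 0\le q<G,\ 0\le l<w\,\} \qquad (0\le p<G). \]
These sets have size $Gw$ and partition $\{0,\dots,m-1\}$. We call $\pi:\{0,\dots,m-1\}\to V$ \emph{balanced} if
\[ |I_p\cap\pi^{-1}(v)|\le 2w \qquad\text{for all } p,v\in V. \]
For $1\le\kappa\le J$, let $C_\kappa(\pi)$ be the set of $i$ such that the $\kappa$th coordinate of $\pi(i)$ is $1$. Finally, given $y\in\QQ\setminus\{0\}$, define
\[ T(z_0,\dots,z_{m-1})=\sum_{u\in\{0,1\}^m}y^{a(u)^2}\prod_{i=0}^{m-1}z_i^{u_i}, \qquad\text{where } a(u)=\sum_{i=0}^{m-1}2^iu_i. \]

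\begin{proposition}\label{cuts}
For every $\eta>0$, there is a power $J$ of $2$ such that the following holds for all sufficiently large $w$. For every $y\in\QQ\setminus\{0\}$ and every balanced $\pi$, one can write
\[ T=\sum_{\beta=1}^{R}\varphi_\beta\psi_\beta, \qquad R=\lfloor \exp(\eta m)\rfloor, \]
with multilinear polynomials $\varphi_\beta,\psi_\beta$ over $\QQ$. For each $\beta$ there is some $1\le\kappa\le J$ such that $\varphi_\beta$ involves only the $z_i$ with $i\in C_\kappa(\pi)$, and $\psi_\beta$ involves only the $z_i$ with $i\notin C_\kappa(\pi)$.
\end{proposition}

\section{Proof of Proposition \ref{cuts}}

We first express $T$ as the value of a network whose labels carry $O(m)$ bits in total, with an implied constant independent of $J$. We compute the square by interpolation, as in \cite[\S2]{Fr2026}. Given $u\in\{0,1\}^m$, define
\[ Q_p(X)=\sum_{q=0}^{G-1}\Big(\sum_{l=0}^{w-1}2^lu_{w(p+Gq)+l}\Big)X^q \qquad\text{and}\qquad Q(X)=\sum_{p=0}^{G-1}2^{wp}Q_p(X). \]
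The polynomial $Q_p$ depends only on the bits $u_i$ with $i\in I_p$, and $a(u)=Q(X_0)$, where $X_0=2^{wG}$. Since $\deg Q^2\le 2G-2$, Lagrange interpolation gives
\begin{equation}\label{lag}
a(u)^2=\sum_{j=0}^{2G-1}\lambda_jQ(j)^2, \qquad \lambda_j=(-1)^{2G-1-j}\binom{X_0}{j}\binom{X_0-j-1}{2G-1-j}\in\ZZ.
\end{equation}
For $0\le j<2G$ and $w$ large in terms of $J$, we have $0\le Q_p(j)\le 2^wG(2G)^G<2^{2w}$. Thus two such values can be stored in $4w$ bits.

\begin{lemma}\label{net}
Let $w$ be large in terms of $J$ and let $\pi$ be balanced. Then $T$ is the value of a network on $V$ with owner map $\pi$ and multiplicity $2$, in which every edge has weight $(4w+1)^2$.
\end{lemma}

\begin{proof}
By \eqref{part}, we may regard $\{0,1\}^{4w}$ as a subset of $\cP((4w+1)^2)$. Each table is zero if one of its labels lies outside this subset. The two edges from $v$ to $v'$ have the following roles. The first carries the bits $u_i$ with $i\in I_{v'}\cap\pi^{-1}(v)$, in order and followed by zeros. These fit because $\pi$ is balanced. The second carries the pair $(Q_v(v'),Q_v(v'+G))$.

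More precisely, the table $A_v$ is zero unless the following two conditions hold.
\begin{itemize}
\item The tail label of every first edge leaving $v$ has the required zeros at its end. These labels then specify bits $u_i$ for all $i\in\pi^{-1}(v)$.
\item Form $Q_v$ from the bits indexed by $I_v$ that are read off the head labels of the first edges entering $v$. Then, for every $v'$, the tail label of the second edge from $v$ to $v'$ encodes $(Q_v(v'),Q_v(v'+G))$.
\end{itemize}
When they hold, let $(n_p,n'_p)$ be the pair encoded by the head label of the second edge from $p$ to $v$, and set
\[ A_v=y^{\lambda_vS^2+\lambda_{v+G}S'^2}\prod_{i\in\pi^{-1}(v)}z_i^{u_i}, \qquad S=\sum_{p=0}^{G-1}2^{wp}n_p, \quad S'=\sum_{p=0}^{G-1}2^{wp}n'_p. \]

In a consistent labelling with non-zero contribution, the first edges specify an arbitrary $u\in\{0,1\}^m$, and $u$ determines the labels of the second edges. At the vertex $v$ we then have $S=Q(v)$ and $S'=Q(v+G)$. By \eqref{lag}, this labelling contributes $y^{a(u)^2}\prod_iz_i^{u_i}$, as required.
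\end{proof}

\begin{proof}[Proof of Proposition \ref{cuts}]
Choose a power $J\ge 2$ of $2$ with $30/\sqrt J\le\eta/2$. The network in Lemma \ref{net} has $M=2G^2$ edges and total weight $E=M(4w+1)^2$, so that
\[ \sqrt{ME}=2G^2(4w+1)\le 10m. \]
Write $\{0,1\}^J=\{0,1\}^{J/2}\times\{0,1\}^{J/2}$ and apply Lemma \ref{reduce}. Repeat this for each resulting network, for $\log_2J$ rounds in all. The multiplicity remains even, and the number of edges is halved in each round. We find that $T$ is a sum of at most $(2E+1)^{3M}$ values of networks on $\{0,1\}$. Each has $M/J$ edges of total weight at most $E$, and its owner map is one of the $J$ coordinates of $\pi$.

By \eqref{part} and the Cauchy--Schwarz inequality, such a network has at most
\[ \exp\big(3\sqrt{ME/J}\big)\le\exp(30m/\sqrt J)\le\exp(\eta m/2) \]
consistent labellings. Each labelling contributes a product $A_1A_0$ of the required form $\varphi\psi$. Since $(2E+1)^{3M}=m^{O_J(1)}$, there are at most $R$ products when $w$ is large. We add zero terms to obtain exactly $R$.
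\end{proof}

\section{Proof of Theorem \ref{square}}

Apply Proposition \ref{cuts} with $\eta=10^{-6}$. This fixes $J$ and $G$ as absolute constants. Let $w$ be a large multiple of $20$, and put
\[ m=G^2w,\qquad s=m/20,\qquad N=2^{m+s},\qquad R=\lfloor\exp(10^{-6}m)\rfloor. \]
Then $N$ runs through all large powers of $N_0=2^{21G^2}$. Every exponent below $N$ is uniquely of the form $a+2^m\alpha$ with $0\le a<2^m$ and $0\le\alpha<2^s$. The digits of $a$ form the long block and those of $\alpha$ form the short block.

We choose the cuts of each block by the usual random argument of Gilbert--Varshamov type.

\begin{lemma}\label{long}
There are balanced maps $\pi_\alpha$, for $0\le\alpha<2^s$, such that the sets $C_{\alpha,\kappa}=C_\kappa(\pi_\alpha)$ satisfy
\[ 0.499m\le|C_{\alpha,\kappa}|\le0.501m \]
for all $(\alpha,\kappa)$, and
\[ 0.36m\le|C_{\alpha,\kappa}\triangle C_{\alpha',\kappa'}|\le0.64m \]
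whenever $(\alpha,\kappa)\ne(\alpha',\kappa')$.
\end{lemma}

\begin{proof}
We choose the maps one at a time. Given the earlier ones, let $\pi_\alpha$ be uniformly random. Each $|I_p\cap\pi_\alpha^{-1}(v)|$ is binomial with $Gw$ trials and mean $w$. Hence $\pi_\alpha$ fails to be balanced with probability at most $G^2\exp(-2w/G)$.

The sets $C_{\alpha,1},\dots,C_{\alpha,J}$ are independent and uniformly random. The condition on their sizes therefore fails with probability at most $2J\exp(-2\cdot10^{-6}m)$. The size of the symmetric difference of one of them with another, or with an earlier set, is binomial with $m$ trials and mean $m/2$. There are at most $J^22^s$ such comparisons, and $2^s\le\exp(0.035m)$. So one of them fails with probability at most
\[ 2J^22^s\exp(-2\cdot0.14^2\,m)\le 2J^2\exp(-0.004m). \]
These three bounds sum to less than $1$ when $w$ is large, so a suitable $\pi_\alpha$ exists.
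\end{proof}

\begin{lemma}\label{short}
There are sets $D_1,\dots,D_R\subseteq\{0,\dots,s-1\}$ such that $|D_{\beta'}\setminus D_\beta|\ge0.24s$ whenever $\beta\ne\beta'$.
\end{lemma}

\begin{proof}
Choose the sets independently and uniformly at random. Then $|D_{\beta'}\setminus D_\beta|$ is binomial with $s$ trials and mean $s/4$. It is below $0.24s$ with probability at most $\exp(-2\cdot10^{-4}s)=\exp(-10^{-5}m)$. The lemma follows since $R^2\exp(-10^{-5}m)<1$.
\end{proof}

For $C\subseteq\{0,\dots,m-1\}$, let $\Sigma(C)$ be the set of subset sums of $\{2^i:i\in C\}$.

\begin{lemma}\label{sumset}
If $|C|,|C'|\le0.501m$ and $|C\triangle C'|\le0.64m$, then $|\Sigma(C)+\Sigma(C')|\le2^{0.93m}$.
\end{lemma}

\begin{proof}
Every element of the sumset has the form $\sum_i c_i2^i$, where $c_i\in\{0,1\}$ on $C\triangle C'$, where $c_i\in\{0,1,2\}$ on $C\cap C'$, and where $c_i=0$ elsewhere. The number of choices is
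\[ 2^{|C\triangle C'|}3^{|C\cap C'|}=3^{(|C|+|C'|)/2}\,(2/\sqrt3)^{|C\triangle C'|}. \]
Since $\log_23<1.585$ and $\log_2(2/\sqrt3)<0.208$, the base $2$ logarithm of this number is at most $(0.501\cdot1.585+0.64\cdot0.208)m<0.93m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
For $0\le\alpha<2^s$, let $\mathbf{z}_\alpha$ denote the substitution
\[ z_i=\big(-y^{2^{m+1}\alpha}x\big)^{2^i}\qquad(0\le i<m). \]
Since $(a+2^m\alpha)^2=a^2+2^{m+1}\alpha a+4^m\alpha^2$ and $2^m\alpha$ is even, we have
\begin{equation}\label{slice}
\Theta_N(x)=\sum_{\alpha=0}^{2^s-1}y^{4^m\alpha^2}x^{2^m\alpha}\,T(\mathbf{z}_\alpha).
\end{equation}
For each $\alpha$, apply Proposition \ref{cuts} with the map $\pi_\alpha$ from Lemma \ref{long}. This gives
\[ T=\sum_{\beta=1}^R\varphi_{\alpha,\beta}\,\psi_{\alpha,\beta}, \]
and we write $\kappa(\alpha,\beta)$ for the index of the cut used by the $\beta$th product.

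Write $\alpha=\sum_{j<s}\alpha_j2^j$ in binary. For $D\subseteq\{0,\dots,s-1\}$, put $\alpha[D]=\sum_{j\in D}\alpha_j2^j$, so that $\alpha[D]+\alpha[D^c]=\alpha$. With the sets $D_\beta$ from Lemma \ref{short}, define
\[ f_{\alpha,\beta}=y^{4^m\alpha^2}x^{2^m\alpha[D_\beta]}\,\varphi_{\alpha,\beta}(\mathbf{z}_\alpha) \qquad\text{and}\qquad g_{\alpha,\beta}=\tfrac12\,x^{2^m\alpha[D_\beta^c]}\,\psi_{\alpha,\beta}(\mathbf{z}_\alpha). \]
We call these $2^{s+1}R$ polynomials the \emph{pieces}. The \emph{side} of $f_{\alpha,\beta}$ is the set $C_{\alpha,\kappa(\alpha,\beta)}$, and the side of $g_{\alpha,\beta}$ is its complement in $\{0,\dots,m-1\}$. The exponents of a piece with side $C$ lie in a translate of $\Sigma(C)$, and every side has at most $0.501m$ elements.

Let $h$ be the sum of all the pieces. Then
\[ \n{h}\le 2^{s+1}R\cdot2^{0.501m}=2R\cdot2^{0.551m}\le 2^{0.5565m}=N^{0.53}. \]
By \eqref{slice}, we have $\Theta_N=2\sum_{\alpha,\beta}f_{\alpha,\beta}\,g_{\alpha,\beta}$. Hence $k=h^2-\Theta_N$ is the sum of the products over all ordered pairs of pieces other than $(f_{\alpha,\beta},g_{\alpha,\beta})$ and $(g_{\alpha,\beta},f_{\alpha,\beta})$. We divide these products into two classes.

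The first class consists of the products $f_{\alpha,\beta}\,g_{\alpha,\beta'}$, in either order, with $\beta\ne\beta'$ and $\kappa(\alpha,\beta)=\kappa(\alpha,\beta')$. The two sides are complementary, so every exponent of such a product has the form
\[ a+2^m\big(\alpha[D_\beta]+\alpha[D_{\beta'}^c]\big) \qquad\text{with } 0\le a<2^m. \]
The expression in brackets does not involve the digits $\alpha_j$ with $j\in D_{\beta'}\setminus D_\beta$. For fixed $\beta\ne\beta'$, it therefore takes at most $2^{0.76s}$ values as $\alpha$ varies. So the total number of distinct exponents occurring in the first class, over all $\alpha$, $\beta$ and $\beta'$, is at most
\begin{equation}\label{class1}
R^2\,2^{m+0.76s}=R^2\,2^{1.038m}.
\end{equation}

The second class consists of all remaining products. Let $C$ and $C'$ be the sides of the two pieces in such a product. If they come from the same index $(\alpha,\kappa)$, then $C=C'$, because products with complementary sides from the same index either make up $\Theta_N$ or lie in the first class. If they come from different indices, then $|C\triangle C'|\le0.64m$ by Lemma \ref{long}. Here we use that complementing one of the sets replaces $|C\triangle C'|$ by $m-|C\triangle C'|$. In both cases, Lemma \ref{sumset} shows that the product has at most $2^{0.93m}$ monomials. So the number of exponents occurring in the second class is at most
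\begin{equation}\label{class2}
(2^{s+1}R)^2\,2^{0.93m}=4R^2\,2^{1.03m}.
\end{equation}

Since $R^2\le2^{0.00001m}$, adding \eqref{class1} and \eqref{class2} gives
\[ \n{k}\le5\cdot2^{1.03801m}\le2^{1.03845m}=N^{0.989} \]
when $w$ is large. This proves Theorem \ref{square}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{padic}}

Given a large $t$, let $N$ be the largest power of $N_0$ with $3N^{0.989}\le t$. Then $N\gg t^{1/0.989}$. As $1/0.989>1.011$, we have $N-1\ge t^{1.01}$ once $t$ is large enough.

Fix $y\in\QQ\setminus\{0\}$ and take $h,k$ from Theorem \ref{square}. We recover $h^2-k$ as the leading term of a perturbed product, a device similar to that of Kumar \cite{Ku2020}. For $\varepsilon\in\QQ\setminus\{0\}$, put
\[ f_0=1+\varepsilon xh+\varepsilon^2x^2k \qquad\text{and}\qquad g_0=\varepsilon xh-1. \]
Multiplying out, we find that
\begin{equation}\label{pert}
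f_0g_0+1=\varepsilon^2x^2\big(h^2-k+\varepsilon xhk\big)=\varepsilon^2x^2\big(\Theta_N+\varepsilon xhk\big).
\end{equation}
This polynomial is non-zero because $\Theta_N(0)=1$. Moreover,
\[ \n{f_0}\le3N^{0.989}\le t \qquad\text{and}\qquad \n{g_0}\le1+N^{0.53}\le t^{0.54}. \]
The constant terms of $f_0$ and $g_0$ are $1$ and $-1$. Hence there is a positive integer $K$ such that $f(x)=f_0(Kx)$ and $g(x)=g_0(Kx)$ lie in $\ZZ[x]$. This substitution preserves the number of monomials, the number of positive real roots and the number of roots in $\QQ_p$. It remains to choose $y$ and $\varepsilon$ so that \eqref{pert} has at least $N-1$ roots of the desired kind.

\begin{proof}[Proof of Theorem \ref{main}]
Take $y=1/4$ and put $x_j=16^j$ for $0\le j<N$. Then
\[ (-1)^j4^{-j^2}\Theta_N(x_j)=\sum_{a=0}^{N-1}(-1)^{a-j}4^{-(a-j)^2}\ge1-2\sum_{d\ge1}4^{-d^2}\ge\frac13 . \]
Thus the signs of $\Theta_N(x_0),\dots,\Theta_N(x_{N-1})$ alternate. For a sufficiently small rational $\varepsilon>0$, the polynomial $\Theta_N+\varepsilon xhk$ has the same signs at these $N$ points. By the intermediate value theorem, it has a root in each of the $N-1$ intervals $(x_j,x_{j+1})$.
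\end{proof}

\begin{proof}[Proof of Corollary \ref{padic}]
Take $y=p$ and $\varepsilon=p^r$ with $r$ sufficiently large. For $0\le a<N$, the coefficient of $x^a$ in $\Theta_N+\varepsilon xhk$ then has $p$-adic valuation $a^2$. The valuations of the finitely many remaining non-zero coefficients tend to infinity with $r$. Hence the first $N-1$ sides of the $p$-adic Newton polygon join consecutive points $(a,a^2)$. Each of these sides has horizontal length $1$, and so corresponds to a linear factor over $\QQ_p$. Their slopes are distinct, so we obtain $N-1$ distinct roots in $\QQ_p$.
\end{proof}

\end{document}
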